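\documentclass{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\qb}[1]{\langle #1\rangle_q}
\newcommand{\QM}{\widetilde{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{When does the Bloch--Okounkov $q$-bracket~vanish?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Ittersum characterised the shifted symmetric polynomials with modular $q$-bracket up to the kernel of the $q$-bracket, which was left undetermined. We determine this kernel: all linear relations between $q$-brackets are generated by a single rule, which comes from adding and removing rim hooks. We construct a basis of the kernel in every weight, and show that harmonic polynomials of degree at most three suffice in the modularity criterion.
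\end{abstract}

\section{Introduction}
The linear relations within a natural family of modular forms tend to have a structure of their own. Those between cuspidal Poincar\'e series of weight $k$ correspond to principal parts of weakly holomorphic forms of weight $2-k$ \cite{Rho12}. Those between products of two Eisenstein series reflect the period relations and can be derived from partial fraction identities \cite{KZ84,HST15}. Here we find all relations within the family given by the Bloch--Okounkov theorem.

For a partition $\lambda$, define $Q_k(\lambda)$ by the Laurent expansion
\[W(z)=\sum_{i\geq1}e^{(\lambda_i-i+1/2)z}=\sum_{k\geq0}Q_k(\lambda)z^{k-1}.\]
Then $Q_0=1$ and $Q_1=0$, and the other $Q_k$ freely generate the algebra $\Lambda^*=\q[Q_2,Q_3,\ldots]$ of shifted symmetric polynomials. We give $Q_k$ weight $k$. The \emph{degree} of an element of $\Lambda^*$ is its degree as a polynomial in these generators, and \emph{cubic} means of degree at most three. Let $G_k=-\frac{B_k}{2k}+\sum_{m,r\geq1}m^{k-1}q^{mr}$ for even $k\geq2$, so that $M=\q[G_4,G_6]$ and $\QM=M[G_2]$ are the rings of modular and quasimodular forms. Bloch and Okounkov \cite{BO00} proved that for $f$ of weight $n$ the $q$-bracket
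\[\qb{f}=\frac{\sum_\lambda f(\lambda)q^{|\lambda|}}{\sum_\lambda q^{|\lambda|}}\]
lies in $\QM_n$.

Building on work of Zagier \cite{Zag16}, van Ittersum introduced a space $\mathcal H\subset\Lambda^*$ of harmonic polynomials. He proved that $\qb f$ is modular precisely if $f\in\mathcal H+\ker\qb\cdot$ \cite[Theorem~2]{vI20}, and pointed out that no description of the second summand was available. His later extension to other algebras and to congruence subgroups \cite{vI23} also works modulo the kernel. Yet the kernel makes up almost all of $\Lambda^*_n$ for large $n$. Segal \cite{Seg26} recently computed its dimension in weights up to $16$, and recorded the first relation of even weight,
\begin{equation}\label{eq:six}
\qb{161Q_6-109Q_2Q_4+77Q_3^2+5Q_2^3}=0.
\end{equation}

We describe the kernel by means of two operators on the ring $\A=\Lambda^*[c,m^2]$, where $c$ and $m$ stand for the position and the length of a rim hook. Put
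\[a=c+\tfrac m2,\qquad b=c-\tfrac m2,\qquad e(x,y)=e^{ax+by}+e^{ay+bx},\qquad [z]=\frac{2\sinh(mz/2)}{m}.\]
Define a $\Lambda^*$-linear map $S\colon\A\to\Lambda^*$, a $\q[c,m^2]$-algebra homomorphism $T_t\colon\A\to\A[t]$ and a $\Lambda^*[m^2,t]$-linear map $I\colon\A[t]\to\Lambda^*[m^2,t]$ by comparing coefficients in
\begin{gather}
S\,e(x,y)=\Bigl(\frac1x+\frac1y\Bigr)W(x+y)-W(x)W(y),\label{eq:S}\\
T_tW(z)=W(z)+t\,[z]\,e^{cz},\qquad\qquad I(e^{cz})=[z]\,W(z).\label{eq:TI}
\end{gather}
Let $R=I\circ T_t$. If $c$, $m$ and $t$ have weights $1$, $1$ and $2$, then $S$ raises the weight by $2$ and $R$ preserves it. Write $D=q\frac{d}{dq}$. The following statement is in essence a formula of Chen, M\"oller and Zagier \cite[Theorem~15.1]{CMZ18}, which they proved by comparing poles and elliptic transformation laws. We derive it from a bijection in Section~\ref{sec:hooks}.

\begin{proposition}\label{prop:hook}
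Let $\mu\colon\QM[m^2,t]\to\QM$ be the $\QM$-linear map with $\mu(m^{k-2}t^j)=D^jG_k$. Then $\qb{Sg}=\mu\qb{Rg}$ for all $g\in\A$.
\end{proposition}

Hence $Sg$ lies in the kernel as soon as all coefficients of $Rg$ do. Let $\K=\bigoplus_n\K_n$ be the space which this rule generates from zero, that is, $\K_0=\K_1=0$ and
\[\K_n=\{Sg\mid g\in\A_{n-2},\ \text{all coefficients of $Rg$ lie in }\K_0+\ldots+\K_{n-2}\}.\]
This definition involves neither $q$-series nor modular forms. Our main result is that it accounts for every relation.

\begin{theorem}\label{thm:main}
Let $f\in\Lambda^*$.
\begin{itemize}
\item[\upshape(i)] We have $\qb f=0$ if and only if $f\in\K$.
\item[\upshape(ii)] We have $\qb f\in M$ if and only if $f=h+k$ for a cubic $h\in\mathcal H$ and some $k\in\K$. The bound three on the degree of $h$ cannot be lowered.
\end{itemize}
\end{theorem}

For cubic polynomials of even weight one application of the rule is enough, and the relations can be listed. Let $\Lambda_n^{\leq3}$ be the space of cubic elements of weight $n$, and let $\mathcal B=\xi\,\q[\xi^2,x^2+y^2,x^2y^2]$, graded by the total degree in $\xi,x,y$. For $\phi(\xi,x,y)\in\mathcal B$ set
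\begin{equation}\label{eq:r}
P_\phi(c,c')=(c-c')\bigl((c-c')^2-m^2\bigr)\,\phi(c+c',m,c-c'),\qquad r(\phi)=S(I'P_\phi),
\end{equation}
where $I'$ is the operator $I$ applied to the variable $c'$. For example, $5r(\xi)$ is the polynomial in~\eqref{eq:six}.

\begin{theorem}\label{thm:cubic}
For every even $n\geq0$ the following sequence is exact:
\[0\longrightarrow\mathcal B_{n-5}\xrightarrow{\ r\ }\Lambda_n^{\leq3}\xrightarrow{\ \qb\cdot\ }\QM_n\longrightarrow0.\]
\end{theorem}

Finally, we give bases without any restriction on the degree.

\begin{theorem}\label{thm:basis}
Let $f_{i,j}$ and $k_\lambda$ be as in Definitions~\ref{def:f} and~\ref{def:k}. Let $\lambda$ run through the partitions without parts equal to $1$ which have odd size or a part $\geq5$. Then the $k_\lambda$ form a basis of $\ker\qb\cdot$. Together with the $f_{i,j}$ $(i,j\geq0)$ they form a basis of $\{f\in\Lambda^*\mid\qb f\in M\}$.
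\end{theorem}

Theorem~\ref{thm:basis} needs no recursion on the weight. On the other hand, in contrast to $\K$ and $r(\phi)$, the formula for $k_\lambda$ contains the value of one $q$-bracket, which can be computed with Proposition~\ref{prop:hook}. All three theorems rest on a determinant studied in Section~\ref{sec:det}.

\section{Shifted symmetric polynomials and hooks}\label{sec:hooks}
We first recall what we need from \cite[Sections 2--4]{vI20}. Let $\mathcal R=\Lambda^*[Q_1]$, with $Q_1$ now a free variable, and let $\pr\colon\mathcal R\to\Lambda^*$ send $Q_1$ to $0$. Put $\Delta=\frac12(\mathscr D-\boldsymbol\partial^2)$, where
\[\boldsymbol\partial=\sum_{i\geq0}Q_i\frac{\partial}{\partial Q_{i+1}},\qquad \mathscr D=\sum_{i,j\geq0}\binom{i+j}{i}Q_{i+j}\frac{\partial^2}{\partial Q_{i+1}\partial Q_{j+1}}.\]
The operator $\Delta$ commutes with $Q_1$, and $\mathcal H$ is the kernel of $\pr\Delta$ on $\Lambda^*$. With $\hat D=D+G_2$, every $f\in\Lambda^*$ satisfies
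\begin{equation}\label{eq:sl2}
\qb{\pr\Delta f}=-\tfrac12\,\frac{\partial}{\partial G_2}\qb f,\qquad \qb{Q_2f}=\hat D\qb f.
\end{equation}
The operator $\hat D$ raises the depth (the degree in $G_2$) by exactly one. By counting dimensions, $\QM=\bigoplus_{l\geq0}\hat D^lM$.

Generating series are always read weight by weight. Each weight component is a finite sum whose coefficients are rational functions of the auxiliary variables, and linear maps are extended linearly over these functions.

The Taylor coefficients of $e(x,y)$ are multiples of $a^ib^j+a^jb^i$, and for $i\leq j$ these form a basis of $\q[c,m^2]$. The right-hand side of \eqref{eq:S} is a symmetric power series, so $S$ is well defined. The definitions give
\begin{equation}\label{eq:basic}
S\,e(0,y)=W'(y)+\frac{W(y)}y=\sum_{k\geq2}kQ_ky^{k-2},\qquad I\,e(x,y)=\bigl([2x]+[2y]\bigr)W(x+y).
\end{equation}
In particular, $S\A_{n-2}=\Lambda_n^*$ for $n>0$.

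\begin{proof}[Proof of Proposition~\ref{prop:hook}]
For $a\in\z+\frac12$, let $n_a(\lambda)$ be $1$ if $a=\lambda_i-i+\frac12$ for some $i$, and $0$ otherwise. The rim hooks of $\lambda$ correspond to the pairs $a>b$ with $n_a(1-n_b)=1$. Let
\[S^\circ g=\sum_{a>b}n_a(1-n_b)\,g,\]
where $g$ is evaluated at $c=\frac{a+b}2$ and $m=a-b$.

Fix $a>b$. Replacing $b$ by $a$ is a bijection from the partitions with $n_b(1-n_a)=1$ to those with $n_a(1-n_b)=1$. It adds $m$ to the size and turns $W(z)$ into $W(z)+e^{az}-e^{bz}=T_mW(z)$. Therefore
\[\qb{n_a(1-n_b)g}=q^m\qb{n_b(1-n_a)T_mg}=q^m\qb{(n_b-n_a)T_mg}+q^m\qb{n_a(1-n_b)T_mg}.\]
By iteration, the left-hand side equals $\sum_{r\geq1}q^{mr}\qb{(n_b-n_a)T_{mr}g}$. Moreover, $\sum_{a-b=m}(n_b-n_a)e^{cz}=m\,I(e^{cz})$. Summing over all $a>b$, which involves finitely many terms for each power of $q$, we find
\[\qb{S^\circ g}=\sum_{m,r\geq1}m\,q^{mr}\,\qb{Rg}\big|_{t=mr}=\mu\qb{Rg}-\qb{\mu_0Ig}.\]
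Here $\mu_0$ is the $\Lambda^*$-linear map replacing $m^{k-2}$ by the constant term $-B_k/2k$ of $G_k$.

It remains to see that $S=S^\circ+\mu_0I$, and by $\Lambda^*$-linearity we may check this on $e(x,y)$. For small $x,y>0$ we have $\sum_{a>b}n_an_b\,e(x,y)=W(x)W(y)-W(x+y)$. Summing the geometric series in $\sum_{a>b}n_a\,e(x,y)$ then gives
\[S^\circ e(x,y)=\tfrac12\bigl(\coth\tfrac x2+\coth\tfrac y2\bigr)W(x+y)-W(x)W(y).\]
As $\mu_0[2x]=\frac1x-\frac12\coth\frac x2$, the claim follows from \eqref{eq:basic}.
\end{proof}

\begin{corollary}\label{cor:K}
We have $\K\subseteq\ker\qb\cdot$ and $Q_2\K\subseteq\K$.
\end{corollary}
\begin{proof}
Both follow by induction on the weight, the first from Proposition~\ref{prop:hook} and the second from $S(Q_2g)=Q_2Sg$ and $R(Q_2g)=(Q_2+t)Rg$.
\end{proof}

\section{A determinant with exponential $q$-bracket}\label{sec:det}
For variables $u=(u_1,\ldots,u_N)$ and $v=(v_1,\ldots,v_N)$, let
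\[\Omega=\det\bigl(W(u_i-v_j)\bigr),\qquad \Omega_0=\det\Bigl(\frac1{u_i-v_j}\Bigr)=\frac{\prod_{i<j}(u_i-u_j)(v_j-v_i)}{\prod_{i,j}(u_i-v_j)},\]
the last equality being Cauchy's formula. The quotients $\Omega/\Omega_0$ for all $N$ are specialisations of one series, by a computation familiar from the theory of KP tau functions.

\begin{definition}
Define polynomials $s_{ij}$ in variables $p_1,p_2,\ldots$ by
\[1+(x-y)\sum_{i,j\geq0}s_{ij}\,x^j(-y)^i=\exp\sum_{k\geq1}p_k\frac{x^k-y^k}k.\]
With $\mathsf Q=\bigl(\binom{i+j}iQ_{i+j+1}\bigr)_{i,j\geq0}$ and $\mathsf S=(s_{ij})_{i,j\geq0}$, let $\Phi=\det(1+\mathsf{QS})$.
\end{definition}

Row $i$ of $\mathsf{QS}$ only contains terms of weight $>i$, so $\Phi$ is well defined. If $p_k$ has weight $k$, the component of $\Phi$ in $\Lambda_n^*$ is a polynomial of weight $n$ in $p_1,\ldots,p_n$.

\begin{lemma}\label{lem:Phi}
For $p_k=\sum_i(u_i^k-v_i^k)$ one has $\Phi=\Omega/\Omega_0$.
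\end{lemma}
\begin{proof}
Let $\mathsf C=\bigl(\frac1{u_i-v_j}\bigr)$, and let $\mathsf U=(u_i^k)$ and $\mathsf V=((-v_i)^k)$ with columns indexed by $k\geq0$. The matrix defining $\Omega$ is $\mathsf C+\mathsf{UQV}^T$, so $\Omega/\Omega_0=\det(1+\mathsf{QV}^T\mathsf C^{-1}\mathsf U)$. Enlarge $\mathsf C$ using $u_0=1/y$ and $v_0=1/x$. Comparing Cauchy's formula with the Schur complement gives
\[1+(x-y)\sum_{i,j}\frac{(\mathsf C^{-1})_{ji}}{(1-yv_j)(1-xu_i)}=\prod_i\frac{(1-xv_i)(1-yu_i)}{(1-xu_i)(1-yv_i)}.\]
This says that $\mathsf V^T\mathsf C^{-1}\mathsf U=\mathsf S$.
\end{proof}

We make this substitution whenever $u$ and $v$ occur. For $N\geq n$ it keeps $p_1,\ldots,p_n$ algebraically independent, so identities for $\Phi$ may be checked in terms of $u$ and $v$. Define $\rho_2,\rho_4,\ldots$ by
\[\sum_k\rho_km^k=-\nu(m)\nu(-m),\qquad \nu(m)=\sum_{k\geq1}p_k\frac{m^k}{k!}=\sum_i(e^{mu_i}-e^{mv_i}).\]
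Then $\rho_2=p_1^2$, and for $k\geq4$ the polynomial $\rho_k-2p_1p_{k-1}/(k-1)!$ only involves $p_2,\ldots,p_{k-2}$. Hence, for even $n$, the map $\rho\colon(p_1,\ldots,p_n)\mapsto(\rho_2,\ldots,\rho_n)$ is a submersion wherever $p_1\neq0$. In particular, the $\rho_k$ are algebraically independent.

Call $g\in\A$ \emph{invariant} if $T_tg=g$. In that case $Rg=Ig$ does not depend on $t$.

\begin{lemma}\label{lem:g}
Let $C_{ij}$ be the cofactors of the matrix $(W(u_i-v_j))$, let $u_0,v_0$ be two more variables, and put $z=u_0-v_0$ and
\[g=\sum_{i,j=1}^NC_{ij}\,e(u_i-v_0,u_0-v_j).\]
\begin{itemize}
\item[\upshape(a)] The series $g$ is invariant. If $\Omega^+$ is the determinant of size $N+1$ including $u_0$ and $v_0$, then
\[Sg=\Omega^+-W(z)\Omega+\sum_i\frac{\Omega|_{u_i\mapsto u_i+z}}{u_i-v_0}+\sum_j\frac{\Omega|_{v_j\mapsto v_j-z}}{u_0-v_j}.\]
\item[\upshape(b)] For each $w\in\{u_1,\ldots,u_N,v_1,\ldots,v_N\}$ there is a series $g_w$ with coefficients in $\A$ such that
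\[Sg_w=\frac{\partial\Phi}{\partial w},\qquad Rg_w=\Phi\sum_km^{k-2}\frac{\partial\rho_k}{\partial w}.\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Up to sign, $\sum_{i,j}C_{ij}e^{au_i-bv_j}$ is the determinant of $(W(u_i-v_j))$ bordered by the column $(e^{au_i})$ and the row $(e^{-bv_j})$, with $0$ in the corner. The map $T_t$ adds $\frac tm(e^{au_i}e^{-av_j}-e^{bu_i}e^{-bv_j})$ to the entry $(i,j)$. This amounts to adding multiples of the border column and the border row, so the bordered determinant is invariant. The same holds with $a$ and $b$ interchanged, and hence $g$ is invariant. The formula for $Sg$ follows from \eqref{eq:S}, the expansions of a determinant along a row or a column, and
\[\Omega^+=W(z)\Omega-\sum_{i,j}C_{ij}W(u_i-v_0)W(u_0-v_j).\]

(b) Both $\Phi$ and $\rho_k$ are unchanged under permutations of the $u_i$ and under $(u,v)\mapsto(-v,-u)$, so we may take $w=u_1$. Put $u_0=v_0=u_1$ in $g$. Use \eqref{eq:basic} for the terms with $i=1$, and use \eqref{eq:S} and $\sum_jC_{ij}W(u_1-v_j)=0$ for those with $i\neq1$. This gives
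\[Sg=\frac{\partial\Omega}{\partial u_1}+\Omega\Bigl(\sum_{i\neq1}\frac1{u_i-u_1}+\sum_j\frac1{u_1-v_j}\Bigr)=\Omega_0\frac{\partial\Phi}{\partial u_1}.\]
By invariance and \eqref{eq:basic},
\[Rg=\Omega\Bigl(\sum_i[2u_i-2u_1]+\sum_j[2u_1-2v_j]\Bigr)=-\frac{\Omega}{m^2}\,\frac{\partial}{\partial u_1}\bigl(\nu(m)\nu(-m)\bigr).\]
Take $g_w=g/\Omega_0$.
\end{proof}

We recover a form of the well-known product formula for correlation functions of free fermions on a torus (compare \cite{Oko01}).

\begin{corollary}\label{cor:exp}
We have $\qb\Phi=\exp\sum_k\rho_kG_k$. The brackets of the coefficients of $\Phi$ span $\QM$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:g}(b) and Proposition~\ref{prop:hook} give $d\qb\Phi=\qb\Phi\sum_kG_k\,d\rho_k$, and $\qb\Phi$ has constant term $1$. The second statement follows because the $\rho_k$ are algebraically independent.
\end{proof}

\section{Describing the kernel of the $q$-bracket}
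\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We show by induction that $\K_n$ is the kernel of the $q$-bracket on $\Lambda_n^*$. This is clear for $n\leq1$. For $n\geq2$ the induction hypothesis gives
\begin{equation}\label{eq:Kn}
\K_n=\{Sg\mid g\in\A_{n-2},\ \qb{Rg}=0\}.
\end{equation}
If $n$ is odd, all coefficients of $Rg$ have odd weight, so $\K_n=S\A_{n-2}=\Lambda_n^*$.

Let $n$ be even and let $\ell$ be a linear form on $\Lambda_n^*$ vanishing on $\K_n$. By Corollary~\ref{cor:K} it suffices to prove that $\ell$ factors through the $q$-bracket. By \eqref{eq:Kn} there is a linear form $\ell'$ on the weight $n-2$ part of $\QM[m^2,t]$ such that
\begin{equation}\label{eq:ll}
\ell(Sg)=\ell'\qb{Rg}\qquad(g\in\A).
\end{equation}
Here and below, linear forms are extended by zero to the other weights. Let $\mathcal X=\q[X_2,X_4,\ldots]$, with $X_k$ of weight $k$, and let $\pi\colon\mathcal X\to\QM$ be the ring homomorphism $X_k\mapsto G_k$.

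\medskip\noindent\emph{Step 1. There is a linear form $\beta$ on $\mathcal X_n$ such that}
\begin{equation}\label{eq:beta}
\beta(X_kY)=\ell'\bigl(m^{k-2}\pi(Y)\bigr)\quad(Y\in\mathcal X),\qquad \ell(\Phi)=\beta\Bigl(\exp\sum_k\rho_kX_k\Bigr).
\end{equation}
Consider the polynomial $1$-form
\[\alpha=\sum_k\ell'\Bigl(m^{k-2}\exp\sum_jx_jG_j\Bigr)\,dx_k\]
in variables $x_2,x_4,\ldots,x_n$. It is homogeneous of weight $n$ if $x_k$ has weight $k$. By \eqref{eq:ll}, Lemma~\ref{lem:g}(b) and Corollary~\ref{cor:exp}, we have $\rho^*\alpha=d\,\ell(\Phi)$. As $\rho$ is generically a submersion, $\alpha$ is closed. Thus $\alpha=dB$ for a polynomial $B$ of weight $n$. Define $\beta$ by $B=\beta(\exp\sum_kx_kX_k)$. Comparing coefficients in $\alpha=dB$ gives the first identity. The two sides of the second have the same differential and no constant term.

\medskip\noindent\emph{Step 2. The form $\beta$ factors through $\pi$.}
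Put $\vartheta(z)=z\exp\bigl(-2\sum_kX_kz^k/k!\bigr)$ and $Z=\vartheta'/\vartheta$. The second identity of \eqref{eq:beta} reads
\begin{equation}\label{eq:theta}
\ell(\Omega)=\beta\Biggl(\frac{\prod_{i<j}\vartheta(u_i-u_j)\vartheta(v_j-v_i)}{\prod_{i,j}\vartheta(u_i-v_j)}\Biggr).
\end{equation}
For $N=1$ we get $\ell(W)=\beta(1/\vartheta)$, and likewise $\qb W=\pi(1/\vartheta)$ by Corollary~\ref{cor:exp}. Now apply \eqref{eq:ll} to $e(x,y)$. Replacing $m^{k-2}$ by $X_k$ turns $[2x]$ into $1/x-Z(x)$, so \eqref{eq:S}, \eqref{eq:basic} and \eqref{eq:beta} yield
\[\ell\bigl(W(x)W(y)\bigr)=\beta\Bigl(\frac{Z(x)+Z(y)}{\vartheta(x+y)}\Bigr).\]
For $u=(3,1)$ and $v=(2,0)$ we have $\Omega=W(1)^2-W(3)W(-1)$. Comparing with \eqref{eq:theta}, we find $\beta(Y_n)=0$, where $Y_k\in\mathcal X_k$ is the weight $k$ component of
\[\frac{3Z(1)-Z(3)}{\vartheta(2)}-\frac{\vartheta(2)^2}{\vartheta(1)^3\vartheta(3)}.\]
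The same computation with $\qb\cdot,\mu,\pi$ in place of $\ell,\ell',\beta$ shows that $\pi(Y_k)=0$ for all $k$. The coefficient of $X_k$ in $Y_k$ is
\[\frac{(k-8)3^{k-1}+2^{k+3}-3k-8}{k!},\]
which is positive for $k\geq8$. Since $G_2,G_4,G_6$ are algebraically independent, $Y_8,Y_{10},\ldots$ therefore generate the ideal $\ker\pi$. Its part of weight $n$ is thus spanned by $Y_n$ and by products $X_kY$ with $Y\in\ker\pi$. The form $\beta$ vanishes on these products by \eqref{eq:beta}. Hence $\beta=\bar\beta\circ\pi$ for a linear form $\bar\beta$ on $\QM_n$.

\medskip\noindent\emph{Step 3. We have $\ell=\bar\beta\circ\qb\cdot$.}
Subtract $\bar\beta\circ\qb\cdot$ from $\ell$ and $\bar\beta\circ\mu$ from $\ell'$. By Proposition~\ref{prop:hook}, the new forms still satisfy \eqref{eq:ll} and $\ell(\K_n)=0$. We must show that $\ell=0$.

By \eqref{eq:beta} we now have $\ell(\Omega)=0$ for every $N$, and $\ell'$ vanishes on $\QM[m^2]$. The latter implies that $\ell(Sg)=0$ for every invariant $g$. Lemma~\ref{lem:g}(a) then gives $\ell(W(z)\Omega)=0$, and in particular $\ell(Q_2\Phi)=0$. By Corollary~\ref{cor:exp} and the induction hypothesis, $\Lambda_{n-2}^*$ is spanned by $\K_{n-2}$ and coefficients of $\Phi$. As $Q_2\K_{n-2}\subseteq\K_n$, it follows that $\ell(Q_2\Lambda^*)=0$.

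Finally, $T_tQ_k=Q_k+t\gamma_k$ with $\gamma_k\in\q[c,m^2]$ and $\gamma_2=1$. The substitution $Q_k\mapsto Q_k-\gamma_kQ_2$ therefore turns any $g\in\A$ into an invariant element congruent to $g$ modulo $Q_2$. Hence $\ell(Sg)=0$ for all $g$, and $S\A_{n-2}=\Lambda_n^*$ gives $\ell=0$.
\end{proof}

We turn to the bases of Theorem~\ref{thm:basis}.

\begin{definition}\label{def:f}
In $\Phi$, replace the $p_k$ by the elements of $\q[s^{\pm1},x,y]$ determined by
\[\nu(m)=sm\sqrt{1+(xm^2+ym^4)/s^2}.\]
Let $f_{i,j}\in\Lambda^*_{4i+6j}$ be the coefficient of $s^0x^iy^j/(i!\,j!)$ in the resulting series. Let $\iota\colon\QM\to\Lambda^*$ be the linear map with $\iota\bigl(\hat D^l(G_4^iG_6^j)\bigr)=Q_2^lf_{i,j}$.
\end{definition}

For instance, $f_{1,0}=Q_2^2+2Q_4$. Under this substitution $\sum_k\rho_km^k=s^2m^2+xm^4+ym^6$. So $\qb{f_{i,j}}=G_4^iG_6^j$ by Corollary~\ref{cor:exp}, and $\qb{\iota F}=F$ for all $F\in\QM$ by \eqref{eq:sl2}. To obtain a basis of the kernel we need a complement to the image of $\iota$. The Lam\'e equation provides one.

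\begin{definition}\label{def:k}
Let $L_k=Q_k$ for $k=2,3,4$. For $k\geq5$ let $L_k$ be the coefficient of $z^{k-3}$ in
\[W''(z)+2W(z)^2W(-z)+6Q_2W(z).\]
For a partition $\lambda$ without parts equal to $1$, put $L_\lambda=\prod_iL_{\lambda_i}$ and $k_\lambda=L_\lambda-\iota\qb{L_\lambda}$.
\end{definition}

For $k\geq5$ the coefficient of $Q_k$ in $L_k$ is $(k+1)(k-4)$ if $k$ is even and $k(k-3)$ if $k$ is odd. Hence the $L_\lambda$ form a basis of $\Lambda^*$.

\begin{lemma}\label{lem:lame}
The ideal $(L_5,L_6,\ldots)$ meets $\iota\QM$ only in $0$.
\end{lemma}
\begin{proof}
Let $\sigma(z)=z\exp\bigl(-2\sum_{k\geq4}G_kz^k/k!\bigr)$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ be the Weierstrass functions, and let
\[\psi(z)=\frac{\sigma(z+w)}{\sigma(z)\sigma(w)}e^{-z\zeta(w)}=\frac1z-\frac{\wp(w)}2z+\ldots.\]
Define a ring homomorphism $\kappa$ on $\Lambda^*$ by $\kappa(W)=\psi$; this is the series underlying Krichever's elliptic genus \cite{Kri90}. The classical identities $\psi''(z)=(2\wp(z)+\wp(w))\psi(z)$ and $\psi(z)\psi(-z)=\wp(w)-\wp(z)$ show that $\kappa(L_k)=0$ for $k\geq5$. The determinant formula of Frobenius \cite{Fro82} states that
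\[\det\bigl(\psi(u_i-v_j)\bigr)=\frac{\sigma(w+p_1)}{\sigma(w)}e^{-p_1\zeta(w)}\,\frac{\prod_{i<j}\sigma(u_i-u_j)\sigma(v_j-v_i)}{\prod_{i,j}\sigma(u_i-v_j)}.\]
The last factor equals $\Omega_0\exp\sum_{k\geq4}\rho_kG_k$. The factor in front of it is a power series in $p_1$ with constant term $1$, and $p_1=s$ in Definition~\ref{def:f}. Consequently
\[\kappa(Q_2^lf_{i,j})=\bigl(-\tfrac12\wp(w)\bigr)^lG_4^iG_6^j.\]
These functions are linearly independent, so $\kappa$ is injective on $\iota\QM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
In odd weight $k_\lambda=L_\lambda$, and these form a basis of the whole space. In even weight $n$, the $k_\lambda$ for which $\lambda$ has a part $\geq5$ lie in the kernel and are linearly independent by Lemma~\ref{lem:lame}. The omitted $\lambda$ correspond to the monomials of weight $n$ in $Q_2$, $Q_4$ and $Q_3^2$. Their number is $\dim\QM_n$, which is the codimension of the kernel. This proves the first statement. The second follows because the $\qb{f_{i,j}}$ form a basis of $M$.
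\end{proof}

\section{Cubic shifted symmetric polynomials}
We use the following consequence of Rankin's method and the Eichler--Shimura isomorphism (see \cite{KZ84,HST15}): the space $M$ is spanned by $1$, the $G_k$ and the products $G_jG_k$, where $j,k\geq4$.

\begin{lemma}\label{lem:onto}
For every even $n$ one has $\qb{\Lambda_n^{\leq3}}=\QM_n$.
\end{lemma}
\begin{proof}
We may assume $n>0$. Let $\beta$ be a linear form on $\QM_n$ vanishing on $\qb{\Lambda_n^{\leq3}}$, and put $B=\beta(\exp\sum_kx_kG_k)$. For $N=3$ the series $\Phi=\Omega/\Omega_0$ has cubic coefficients. By Corollary~\ref{cor:exp}, the polynomial $B\circ\rho$ therefore vanishes at all points
\[p_k=s^k+(y_1+\varepsilon_1)^k-y_1^k+(y_2+\varepsilon_2)^k-y_2^k\qquad(1\leq k\leq n).\]
Take the coefficients of $1$, $\varepsilon_1$ and $\varepsilon_1\varepsilon_2$. The vectors $(ky^{k-1})_k$ with $y\in\q$ span $\q^n$, so all partial derivatives of $B\circ\rho$ of order $\leq2$ vanish at $(s^k)_k$. For $s\neq0$ the map $\rho$ is a submersion there, so the same holds for $B$ at the image point.

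Since $\Phi=sW(s)$ at $(s^k)_k$, this says that $\beta(F\qb{W(s)})=0$ for $F=1$, $G_k$ and $G_jG_k$. Hence $\beta$ vanishes on $M\qb{Q_{2l}}$ for all $l$. By Corollary~\ref{cor:exp}, $\qb{Q_{2l}}$ equals $G_2^l/l!$ plus terms of lower depth. These forms thus generate $\QM$ as an $M$-module, and $\beta=0$.
\end{proof}

\begin{lemma}\label{lem:rel}
For $\phi\in\mathcal B$ one has $R(I'P_\phi)=0$. Hence $r(\phi)$ is a cubic element of $\K$.
\end{lemma}
\begin{proof}
By \eqref{eq:TI} we have $T_tI'(e^{c'z})=I'(e^{c'z})+t\,m^{-2}(e^{mz}-2+e^{-mz})e^{cz}$. Therefore
\[T_tI'P_\phi=I'P_\phi+t\,\frac{P_\phi(c,c+m)-2P_\phi(c,c)+P_\phi(c,c-m)}{m^2}=I'P_\phi.\]
Moreover, $II'P_\phi=0$ because $P_\phi$ is antisymmetric in $c$ and $c'$. Finally, $I'P_\phi$ has degree at most one in the $Q_k$, and $S$ raises the degree by at most two.
\end{proof}

To prove that $r$ is injective we compute its terms of degree three. Define a linear map $\{\cdot\}$ on $\q[x_1,x_2,x_3]$ by $\{x_1^ix_2^jx_3^l\}=i!\,j!\,l!\,Q_{i+1}Q_{j+1}Q_{l+1}$. Write $\partial_j=\partial/\partial x_j$ and $\nabla=\partial_1+\partial_2+\partial_3$. As $Q_1=0$, a symmetric polynomial $\Psi$ satisfies $\{\Psi\}=0$ precisely if $\partial_1\partial_2\partial_3\Psi=0$. In sums over $j\in\{1,2,3\}$ we denote the other two indices by $i$ and $l$.

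\begin{lemma}\label{lem:top}
The part of degree three of $r(\phi)$ is $\frac16\{\Psi_\phi\}$, where $\Psi_\phi$ is the symmetric polynomial
\[\Psi_\phi=\sum_{j}\tilde\phi(x_i+x_l,\,x_i-x_j,\,x_l-x_j),\qquad \tilde\phi(\xi,x,y)=\frac{(x^2-y^2)^2}{xy}\phi(\xi,x,y).\]
This part is non-zero if $\phi\neq0$.
\end{lemma}
\begin{proof}
Put $(a,b)=(x_1,x_2)$. By \eqref{eq:S} and \eqref{eq:TI}, the part of degree three is $-\frac12\{V\}$, where $V$ is the polynomial
\[V=\frac{P_\phi(c,x_3+\frac m2)-P_\phi(c,x_3-\frac m2)}m.\]
Let $U=P_\phi(c,x_3+\frac m2)/m$. Then $V=U+U^{(12)}$, where permutations act on the $x_j$. With $x=x_1-x_2$ and $y=x_3-x_2$ we have
\[U=-\frac yx(y^2-x^2)\,\phi(x_1+x_3,x,y),\qquad U+U^{(13)}=-\tilde\phi(x_1+x_3,x,y).\]
So the average of $V$ over all permutations is $-\frac13\Psi_\phi$, which proves the first statement.

Suppose that $\partial_1\partial_2\partial_3\Psi_\phi=0$ for some homogeneous $\phi\neq0$. Writing $\phi''=\partial^2\phi/\partial\xi^2$, we have
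\begin{equation}\label{eq:nabla}
\nabla^2\Psi_\phi=4\Psi_{\phi''}.
\end{equation}
Applying this repeatedly, we may assume that $\phi=\xi\phi_0(x,y)$ with $\phi_0\neq0$. Then $\Psi_\phi$ is homogeneous of odd degree $d=\deg\phi_0+3$ and is killed by $\nabla^2$ and $\partial_1\partial_2\partial_3$. Under the pairing given by differentiation, the space of symmetric polynomials with these properties is dual to the degree $d$ part of $\q[e_1,e_2,e_3]/(e_1^2,e_3)$, where the $e_j$ are the elementary symmetric polynomials. It is therefore one-dimensional, and
\[\Psi_\phi=\gamma\sum_j(x_i+x_l)(x_i-x_l)^{d-1}\]
for some $\gamma\in\q$. Put
\[\chi(x,y)=(x^2-y^2)^2\phi_0(x,y)-\gamma\,xy(x-y)^{d-1},\qquad \omega_j=\frac{\chi(x_i-x_j,x_l-x_j)}{(x_i-x_j)(x_l-x_j)}.\]
Then $\sum_j(x_i+x_l)\omega_j=0$. Applying $\nabla$ gives $\sum_j\omega_j=0$, and so $\sum_jx_j\omega_j=0$. These two equations force the numerator of $\omega_j$ to be independent of $j$. In other words,
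\[\chi(x,y)=\chi(-x,y-x).\]
As $\chi$ is divisible by $(x-y)^2$, it is thus divisible by $y^2$. Its coefficient of $x^dy$ is $-\gamma$, whence $\gamma=0$. Now $\chi$ is even in $x$, so $\chi(x,y)=\chi(x,y-x)$, and $\chi$ does not depend on $y$. Being divisible by $y^2$, it is zero. This contradicts $\phi_0\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
By the last three lemmas, it remains to compare dimensions. A cubic monomial of even weight is a product $Q_iQ_jQ_l$, with the index $0$ allowed, in which either all indices are even, or two are odd and at least $3$ while the third is even. The generating series of these two types are
\[\frac1{(1-X^2)(1-X^4)(1-X^6)}\qquad\text{and}\qquad\frac{X^6}{(1-X^2)^2(1-X^4)}.\]
They equal $\sum_n\dim\QM_n\,X^n$ and $\sum_n\dim\mathcal B_{n-5}\,X^n$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We first show that
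\begin{equation}\label{eq:Dr}
\pr\Delta\,r(\phi)=-2\,r(\phi'').
\end{equation}
On $\mathcal R$ the operator $\mathscr D$ lowers the degree and $\boldsymbol\partial$ does not raise it. If $\{\cdot\}$ is formed in $\mathcal R$, then $\boldsymbol\partial\{\Psi\}=\{\nabla\Psi\}$ up to terms of degree at most two. As $\Delta$ commutes with $Q_1$, Lemma~\ref{lem:top} and \eqref{eq:nabla} show that the two sides of \eqref{eq:Dr} have the same part of degree three. Both lie in $r(\mathcal B)$ by \eqref{eq:sl2} and Theorem~\ref{thm:cubic}, so they are equal by Lemma~\ref{lem:top}.

If $f=h+k$ as in the statement, then $\qb f=\qb h\in M$ by \eqref{eq:sl2}. Conversely, let $\qb f\in M$. By part (i) we may assume that $f$ is homogeneous of even weight. Choose a cubic $f'$ of the same weight with $\qb{f'}=\qb f$. Then $\pr\Delta f'$ is cubic with vanishing bracket, so it lies in $r(\mathcal B)$. Since $\phi\mapsto\phi''$ maps $\mathcal B$ onto itself, \eqref{eq:Dr} provides a $\phi$ with $\pr\Delta f'=\pr\Delta\,r(\phi)$. Thus $h=f'-r(\phi)$ is cubic and harmonic, and $f-h\in\K$ by part (i).

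Finally, by \eqref{eq:S} and \eqref{eq:basic}, an element of degree at most two and even weight $n\geq4$ lies in $S(\q[c,m^2])$. By Proposition~\ref{prop:hook}, its bracket is a linear combination of the forms $G_j\qb{Q_{n-j}}$ with $j=2,4,\ldots,n$. These have distinct depths, namely $n/2$ for $j=2$ and $(n-j)/2$ otherwise. So the only modular forms obtained are the multiples of $G_n$, and degree three is needed whenever $\qb f$ is a non-zero cusp form.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:cubic} and \eqref{eq:Dr}, in each even weight the cubic polynomial $h$ is unique up to adding $r(\xi\phi_0)$ with $\phi_0\in\q[x^2+y^2,x^2y^2]$.
\end{remark}

\appendix
\section{Table of relations up to weight $8$}
The first entry below spans $\K_6$. Its product with $Q_2$ and the other two entries form a basis of $\K_8$.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{ll}
\phi & r(\phi)\\ \hline\hline
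\xi & \frac15\bigl(161Q_6-109Q_2Q_4+77Q_3^2+5Q_2^3\bigr)\\
\xi(x^2+y^2) & \frac{12}7\bigl(724Q_8-186Q_2Q_6+431Q_3Q_5-254Q_4^2+14Q_2^2Q_4-7Q_2Q_3^2\bigr)\\
\xi^3 & \frac{12}{35}\bigl(3144Q_8-2680Q_2Q_6+111Q_3Q_5+676Q_4^2+35Q_2Q_3^2\bigr)\\ \hline
\end{array}\]

\end{document}
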